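\documentclass[11pt]{article}
\usepackage[left=2.5cm,right=2.5cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\D}{\mathbb D}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Construction of Analytic Toroidal MHD Equilibria\\ without Euclidean Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Lacy and Sato constructed a real-analytic family of ideal MHD equilibria in solid tori, with a circular magnetic axis, nested pressure surfaces, a nonvanishing field and rotational transform $2$. One member is axisymmetric, and all the others have trivial Euclidean symmetry group. We give a short proof of their theorem in its full strength. We write down a single ribbon of closed field lines in elementary functions and thicken it to an equilibrium, using the classical Cauchy--Kovalevskaya theorem. The pressure surfaces and the rotational transform are inherited from a Solov'ev equilibrium by continuity, and the absence of symmetry is read off from the formula for the ribbon.
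\end{abstract}

\section{Introduction}

A magnetic field $B$ and a pressure $p$ form an ideal magnetohydrodynamic (MHD) equilibrium if
\begin{equation}\label{eq:mhs}
 \nabla\cdot B=0,\qquad (\nabla\times B)\times B=\nabla p .
\end{equation}
We study \eqref{eq:mhs} on solid tori $\Omega\subset\R^3$, that is, on embedded copies of $\D\times\Sone$, with $\D$ the closed unit disk and $\Sone=\R/2\pi\mathbb Z$. In the equilibria relevant to plasma confinement, the level sets of $p$ are nested tori around a closed field line, called the magnetic axis.

Grad expected that such equilibria can occur in smooth families only in the presence of symmetry \cite{Grad1967,Grad1985}. The following paraphrases the formulation of Constantin, Drivas and Ginsberg \cite{CDG}.

\begin{conjecture}[Grad]\label{conj:grad}
Suppose that a smooth equilibrium on a toroidal or cylindrical domain is non-isolated, that its field has no zeros off the magnetic axis, and that nested pressure levels foliate the domain. Then it has a plane-reflection, axial or helical symmetry.
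\end{conjecture}

Here \emph{non-isolated} means that the equilibrium is a limit of equilibria other than its own translates and rescalings. Several counterexamples are now known. Our subject is that of de Lacy and Sato \cite{LS}, which is analytic and has no symmetry of any kind.

\subsection{Statement of the main results}

We call an isometry $G(x)=Ox+\tau$, with $O\in\mathrm O(3)$, a \emph{symmetry} of $(\Omega,B)$ if, for some sign $\eta=\pm1$,
\begin{equation}\label{eq:sym}
 G(\Omega)=\Omega,\qquad B\circ G=\eta\,OB\quad\text{on }\Omega .
\end{equation}
Let $(R,\varphi,Z)$ be cylindrical coordinates and let $\Gamma=\{R=1,\ Z=0\}$. As in \cite{LS}, the rotational transform of a closed field line around $\Gamma$ is the winding number of $(R-1)+iZ$ divided by that of $x_1+ix_2$. The next two statements are Theorems~1.2 and~1.3 of \cite{LS}.

\begin{thm}[Existence]\label{thm:main}
There are solid tori $\Omega_\varepsilon$, $0\le\varepsilon\le1$, with analytic boundaries, each carrying a real-analytic solution $(B,p)$ of \eqref{eq:mhs} with magnetic axis $\Gamma$, such that the following hold.
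\begin{enumerate}
\item\label{p1} The field $B$ has no zeros and is tangent to $\partial\Omega_\varepsilon$.
\item\label{p2} The gradient of $p$ vanishes precisely on $\Gamma$, and the remaining level sets of $p$ are nested tori.
\item\label{p3} All field lines are closed, and all except $\Gamma$ have rotational transform $2$.
\item\label{p4} For $\varepsilon>0$, condition \eqref{eq:sym} holds only for $G=\mathrm{Id}$ and $\eta=1$.
\item\label{p5} For $\varepsilon=0$, every rotation about the vertical axis preserves $\Omega_0$, $B$ and $p$.
\end{enumerate}
\end{thm}

\begin{thm}[Regularity and non-isolation]\label{thm:family}
In Theorem~\ref{thm:main} one can take $\Omega_\varepsilon$ to be the image of an embedding $X_\D(\,\cdot\,;\varepsilon):\D\times\Sone\to\R^3$ for which the triple $(X_\D,B\circ X_\D,p\circ X_\D)$ is jointly real analytic on $\D\times\Sone\times[0,1]$. No member of the family is isolated in the $C^\infty$ topology on these triples.
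\end{thm}

The members with $\varepsilon>0$ therefore contradict Conjecture~\ref{conj:grad}. The identity
\begin{equation}\label{eq:vector}
 (\nabla\times B)\times B=(B\cdot\nabla)B-\tfrac12\nabla\|B\|^2
\end{equation}
translates them into fluid flows, as in \cite{LS}.

\begin{corollary}
For $0<\varepsilon\le1$, the field $B$ is an analytic steady incompressible Euler flow in $\Omega_\varepsilon$ with Bernoulli function $-p$. It is tangent to the boundary, its streamlines are closed, and it has neither stagnation points nor nontrivial symmetries.
\end{corollary}

\subsection{Relation to previous work}

Lortz \cite{Lortz} obtained non-axisymmetric toroidal equilibria with a mirror symmetry. The counterexamples of G\'omez-Serrano, Liehr and Taylor \cite{GSLT} have a nontrivial cyclic symmetry group. The closed-form equilibria of Landreman \cite{Landreman} and of Issan et al.\ \cite{ICLT,IJLCT} each keep a half-turn about the vertical axis or a stellarator symmetry. Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP} used a Nash--Moser theorem to construct $C^\infty$ equilibria of every knot type with trivial symmetry group. There the asymmetry comes from the shape of the axis, which is not a circle.

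The only earlier proof of Theorems~\ref{thm:main} and~\ref{thm:family} known to us is the original one \cite{LS}. It builds a power series about the axis by a Helmholtz--Hodge recursion, bounds the Fourier frequencies of the coefficients, and proves convergence through estimates in specially weighted norms. It then computes the pressure to third order to exclude symmetries. We construct a different family, for which none of these steps is needed. As in \cite{LS}, the tori are thin and we give no numerical bound for their thickness.

Several of our ingredients are borrowed. The reduction in Lemma~\ref{lem:reduction} and the choice of the domain through a Morse chart follow \cite{LS}. The axisymmetric member is a Solov'ev equilibrium \cite{Solovev}. Its description by harmonic oscillators, and the homotopy argument for the rotational transform, are taken from Landreman \cite{Landreman}. Enciso and Peralta-Salas \cite{EP} posed analytic Cauchy data on a strip around a closed field line in order to construct Beltrami fields, for which the pressure is constant. Constraining only the oscillating part of the current, and locating symmetries through a unique maximum on the axis, both have counterparts in \cite{EPP}. Treating a translation as an extra variable is a version of the parameter trick of parabolic regularity theory \cite{Angenent}. Apart from textbook theorems, everything we use is proved below.

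\subsection{Ideas of the proof}

We parametrise the field lines as $\theta\mapsto X(s,t,\theta)$, with $B\circ X=\partial_\theta X$, and prescribe the ribbon $t=0$. The equilibrium equations split into one constraint on the ribbon and three linear equations for $\partial_tX$. The ribbon is a characteristic surface, so these three equations do not determine $\partial_tX$ pointwise. Along each closed field line, however, they form a periodic linear system in $\theta$, which is uniquely solvable once two mean values are fixed. The result is a first-order evolution equation in $t$, of Cauchy--Kovalevskaya type, in the Banach space of $C^1$ loops (Section~\ref{sec:extension}).

The constraint is a sum of contributions from the three Cartesian components of the ribbon. A travelling wave $f(s\pm\theta)$ contributes nothing, whatever its profile $f$, and a harmonic oscillation contributes an admissible term. This yields an explicit ribbon whose core runs around $\Gamma$ at a variable speed (Section~\ref{sec:data}). The ribbon has a half-turn symmetry to first order along its core, and this forces the core to be the magnetic axis (Section~\ref{sec:construction}). The variable speed leaves only three candidates for a nontrivial symmetry, and each of them would make two field lines cross (Section~\ref{sec:properties}).

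\section{Field-line coordinates and the Cauchy data}\label{sec:data}

This section rewrites \eqref{eq:mhs} in terms of the field lines and introduces the two explicit maps on which the proof rests.

\subsection{The reduced equations}

Let $y=(s,t)$ range over an open disk $U\subset\R^2$ centred at the origin. Subscripts $s,t,\theta$, and later $\sigma$, denote partial derivatives, and $\mean{\,\cdot\,}$ is the mean over $\theta\in\Sone$. For scalar or vector functions of $\theta$ we use the Wronskian
\[
 [P,Y]=P\cdot Y_\theta-P_\theta\cdot Y .
\]
To a map $X:U\times\Sone\to\R^3$ we associate
\[
 J=\det(X_s,X_\theta,X_t),\qquad F_1=[X_s,X_\theta],\qquad F_2=[X_t,X_\theta],\qquad W=[X_s,X_t].
\]
The Wronskian is bilinear and antisymmetric, so every $X$ satisfies
\begin{equation}\label{eq:closed}
 \partial_tF_1-\partial_sF_2=[X_s,X_{t\theta}]+[X_{s\theta},X_t]=\partial_\theta W .
\end{equation}

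\begin{lemma}\label{lem:reduction}
Suppose that $X$ is an embedding and that, for some function $p(y)$,
\begin{equation}\label{eq:reduced}
 \partial_\theta J=0,\qquad (F_1,F_2)=\nabla_yp .
\end{equation}
Then the fields defined by $B\circ X=X_\theta$ and $p\circ X=p(y)$ solve \eqref{eq:mhs}.
\end{lemma}

\begin{proof}
In these coordinates $\nabla\cdot B=J^{-1}\partial_\theta J=0$. For each $c\in\{s,t,\theta\}$, identity \eqref{eq:vector} gives
\[
 \bigl((\nabla\times B)\times B\bigr)\cdot X_c=X_{\theta\theta}\cdot X_c-X_\theta\cdot X_{c\theta}=[X_c,X_\theta]=\partial_cp=\nabla p\cdot X_c ,
\]
and the three vectors $X_c$ span $\R^3$.
\end{proof}

The expression $[X_c,X_\theta]$ is a sum over the Cartesian components of $X$. For a single component $x$ we have the two rules
\begin{align}
 x_{\theta\theta}=-k^2x\quad&\Longrightarrow\quad [x_c,x_\theta]=-\tfrac12\,\partial_c\bigl(k^2x^2+x_\theta^2\bigr),\label{eq:osc}\\
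 x_s=\pm x_\theta\quad&\Longrightarrow\quad [x_s,x_\theta]=0,\label{eq:wave}
\end{align}
where $k$ is a constant.

\subsection{The axisymmetric member}

For $\|y\|<1/2$, put $a=\frac\pi4+s+\theta$, $b=\frac\pi4+s-\theta$ and
\begin{equation}\label{eq:X0}
 X^0=\Bigl(\sqrt{1+t}\,\cos a,\ \ \sqrt{1-t}\,\cos b,\ \ \tfrac{1+t}2\sin2a-\tfrac{1-t}2\sin2b\Bigr).
\end{equation}
By the addition formulas, the cylindrical coordinates of $X^0$ satisfy
\begin{equation}\label{eq:zeta}
 (R^2-1)+iZ=\zeta e^{2i\theta},\qquad \zeta=-\sin2s+it\cos2s .
\end{equation}
Expanding the determinant in the variables $(a,b,t)$ gives
\[
 J=-2\det(\partial_aX^0,\partial_bX^0,\partial_tX^0)=-\sqrt{1-t^2}\,\sin(a+b)=-\sqrt{1-t^2}\,\cos2s\ne0 .
\]
The components of $X^0$ are harmonic oscillations with $k=1,1,2$, for which $k^2x^2+x_\theta^2$ equals $1+t$, $1-t$ and $4|\zeta|^2$. By \eqref{eq:osc}, the map $X^0$ therefore solves \eqref{eq:reduced} with
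\begin{equation}\label{eq:p0}
 p^0=-2|\zeta|^2=-8s^2-2t^2+O(\|y\|^4).
\end{equation}
Differentiating \eqref{eq:zeta} in $\theta$, and using $x_1\partial_\theta x_2-x_2\partial_\theta x_1=\sqrt{1-t^2}\cos2s=\sqrt{1-|\zeta|^2}$, we find the pressure and the cylindrical components of the field:
\begin{equation}\label{eq:solovev}
 p^0=-2(R^2-1)^2-2Z^2,\qquad RB_R=-Z,\qquad RB_\varphi=\sqrt{1+p^0/2},\qquad B_Z=2(R^2-1).
\end{equation}
None of them depends on $\varphi$.

\subsection{The ribbon}

\begin{mydef}\label{def:ribbon}
For $|\lambda|<1$, let $f(\theta)=\cos\bigl(\frac\pi4+\theta+\lambda\sin\theta\bigr)$ and
\begin{equation}\label{eq:ribbon}
 \Sigma(s,\theta;\lambda)=\bigl(f(s+\theta),\ f(s-\theta),\ -\sin2s\,\sin(2\theta+\lambda s)\bigr).
\end{equation}
\end{mydef}

For $\lambda=0$ this is the restriction of $X^0$ to $t=0$. For every $\lambda$, rules \eqref{eq:osc} and \eqref{eq:wave} give
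\begin{equation}\label{eq:constraint}
 [\Sigma_s,\Sigma_\theta]=-\partial_s\bigl(2\sin^22s\bigr),
\end{equation}
which does not depend on $\theta$ and vanishes at $s=0$. The core of the ribbon traverses $\Gamma$ once:
\begin{equation}\label{eq:core}
 \Sigma(0,\theta)=(\cos\varphi,\sin\varphi,0),\qquad \varphi=\tfrac\pi4+\theta+\lambda\sin\theta,\qquad \|\Sigma_\theta(0,\theta)\|=1+\lambda\cos\theta .
\end{equation}

\section{Solution of the reduced equations}\label{sec:extension}

The aim of this section is to extend the ribbon to a solution of \eqref{eq:reduced}.

\begin{prop}\label{prop:extension}
For some $r>0$ there are $X(y,\theta;\lambda)$ and $p(y;\lambda)$, jointly real analytic for $\|y\|<r$, $\theta\in\Sone$ and $|\lambda|<r$, which satisfy \eqref{eq:reduced} together with
\[
 J\neq0,\qquad X|_{t=0}=\Sigma,\qquad p|_{y=0}=0,\qquad (X,p)|_{\lambda=0}=(X^0,p^0).
\]
\end{prop}

\subsection{A linear problem on one field line}

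Let $E=C^1(\Sone;\R^3)$. For $P=(P_1,P_2)\in E^2$ and $Y\in E$, write $[P,Y]$ and $P\cdot Y$ for the $\R^2$-valued functions with components $[P_i,Y]$ and $P_i\cdot Y$. Define a bounded linear operator $L_P:E\to C^1(\Sone;\R)\times C^0(\Sone;\R^2)$ by
\[
 L_PY=\Bigl(\det(P_1,P_2,Y),\ \ [P,Y]-\mean{[P,Y]}+\mean{P\cdot Y}\Bigr).
\]
For $P=(X_s,X_\theta)$ and $Y=X_t$, the determinant is $J$ and $[P,Y]=(W,-F_2)$. Hence
\begin{equation}\label{eq:meaning}
 L_{(X_s,X_\theta)}X_t\ \text{ is independent of }\theta
 \quad\Longleftrightarrow\quad
 J,\ W,\ F_2\ \text{ are independent of }\theta .
\end{equation}
The term $\mean{P\cdot Y}$ serves only to make $L_P$ injective.

\begin{lemma}\label{lem:linear}
Suppose that $P_1,P_2$ are linearly independent at every $\theta$ and that $[P_1,P_2]=0$.
\begin{enumerate}
\item[(i)] The operator $L_P$ has a bounded inverse.
\item[(ii)] If $\det(P_1,P_2,Y)=0$ and $[P,Y]$ is constant, then $[P,Y]=0$.
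\end{enumerate}
\end{lemma}

\begin{proof}
Each $Y\in E$ can be written uniquely as $v_1P_1+v_2P_2+\nu\,P_1\times P_2$ with $C^1$ coefficients. The first component of $L_PY$ is $\nu\|P_1\times P_2\|^2$, and prescribing it is equivalent to prescribing $\nu$. It therefore suffices to study the second component when $\nu=0$. Let $g=(P_i\cdot P_j)$ be the Gram matrix, which is positive definite. Since $[P_i,P_j]=0$ for all $i,j$,
\[
 [P,Y]=g\,v_\theta,\qquad P\cdot Y=g\,v .
\]
Thus the second component equals a given $k\in C^0(\Sone;\R^2)$ if and only if
\[
 g\,v_\theta=k+c\quad\text{for some constant }c\in\R^2,\qquad\text{and}\qquad \mean{g\,v}=\mean k .
\]
The first equation has a periodic solution exactly when $\mean{g^{-1}}c=-\mean{g^{-1}k}$. This determines $c$, and hence $v$ up to an additive constant, which the second equation fixes. Here we used that $\mean{g^{-1}}$ and $\mean g$ are positive definite. So $L_P$ is bijective, and (i) follows from the open mapping theorem.

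In case (ii) we have $\nu=0$ and $g\,v_\theta=c$ with $c$ constant. Then $\mean{g^{-1}}c=\mean{v_\theta}=0$, so $c=0$.
\end{proof}

\subsection{The Cauchy problem}

We use the classical Cauchy--Kovalevskaya theorem for one scalar equation \cite[Chapter~1, Section~D]{Folland}: if $\mathcal G$ is real analytic near the origin of $\R^d\times\R\times\R^d$, then the problem $m_t=\mathcal G(w,t,\nabla_wm)$, $m(w,0)=0$, has a real-analytic solution near $(w,t)=0$.

The usual comparison of coefficients carries this over to unknowns with values in a Banach space. A map between real Banach spaces is analytic if it is locally a sum $\sum_kA_k(z,\dots,z)$, where $z$ is the increment and the $k$-linear maps $A_k$ have norms growing at most geometrically.

\begin{lemma}\label{lem:CK}
Let $u_0$ and $\mathcal F$ be $E$-valued maps, analytic near $0\in\R^d$ and near $(0,0,\nabla u_0(0))\in\R^d\times\R\times E^d$, respectively. Then the problem
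\[
 u_t=\mathcal F(w,t,\nabla_wu),\qquad u(w,0)=u_0(w)
\]
has exactly one germ of analytic solution at the origin.
\end{lemma}

\begin{proof}
Replacing $u$ by $u-u_0$, we may assume that $u_0=0$. Give $E^d$ the sum norm and expand
\[
 \mathcal F(w,t,Q)=\sum w^\alpha t^j\mathcal F_{\alpha jk}(Q,\dots,Q),\qquad \|\mathcal F_{\alpha jk}\|\le M\rho^{-|\alpha|-j-k},
\]
with $\mathcal F_{\alpha jk}$ a $k$-linear map and suitable $M,\rho>0$. Substitute $u=\sum_{\alpha,\,j\ge1}u_{\alpha j}w^\alpha t^j$. The equation expresses $(j+1)u_{\alpha,j+1}$ as a finite sum of values of these multilinear maps on coefficients of $\nabla_wu$ of order at most $j$ in $t$. So there is exactly one formal solution. The Taylor coefficients $m_{\alpha j}$ of the solution of the scalar problem
\[
 m_t=\sum_{\alpha,j,k}M\rho^{-|\alpha|-j-k}\,w^\alpha t^j\,(\partial_{w_1}m+\dots+\partial_{w_d}m)^k,\qquad m(w,0)=0,
\]
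obey the same recursion with each multilinear map replaced by its bound. Induction on $j$ gives $\|u_{\alpha j}\|\le m_{\alpha j}$. The series for $m$ converges near the origin by the classical theorem, and hence so does the series for $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
Put $h(y)=L_{(X^0_s,X^0_\theta)}X^0_t$. Since $X^0$ solves \eqref{eq:reduced}, relations \eqref{eq:closed} and \eqref{eq:meaning} show that $h(y)$ is independent of $\theta$. Its first component is $-\sqrt{1-t^2}\cos2s\neq0$. We shall solve
\begin{equation}\label{eq:evolution}
 L_{(X_s,X_\theta)}X_t=h(y),\qquad X|_{t=0}=\Sigma .
\end{equation}

\emph{Step 1: a problem for loops.} To turn $\partial_\theta$ into a derivative with respect to a parameter, we introduce a shift $\sigma\in\R$ and seek $u(s,t,\sigma,\lambda)\in E$ with
\begin{equation}\label{eq:loops}
 L_{(u_s,u_\sigma)}u_t=h(s,t),\qquad u(s,0,\sigma,\lambda)=\Sigma(s,\,\cdot+\sigma;\lambda).
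\end{equation}
The initial value is an analytic $E$-valued map by Cauchy's estimates, because $\Sigma$ is entire in $(s,\theta,\lambda)$. At the origin, the pair $(u_s,u_\sigma)$ is $P^0=(X^0_s,X^0_\theta)|_{y=0}$. Lemma~\ref{lem:linear} applies to $P^0$, by \eqref{eq:constraint} and because $X^0$ has nonzero Jacobian. The map $P\mapsto L_P$ is a continuous polynomial, so the Neumann series shows that $L_P^{-1}$ exists and is analytic for $P$ near $P^0$. Thus \eqref{eq:loops} reads $u_t=L_{(u_s,u_\sigma)}^{-1}h$. Lemma~\ref{lem:CK}, with $w=(s,\sigma,\lambda)$, gives a unique analytic solution on a cube $|s|,|t|,|\sigma|,|\lambda|<r$, with $r<1/2$. For $\lambda=0$, uniqueness gives $u=X^0(y,\,\cdot+\sigma)$.

\emph{Step 2: removing the shift.} Let $T_\beta Y=Y(\,\cdot+\beta)$. We have $L_{T_\beta P}T_\beta=T_\beta L_P$ and $T_\beta h=h$. Hence, for each fixed $|\beta|<r$, the analytic map $T_{-\beta}\,u(y,\sigma+\beta,\lambda)$ also solves \eqref{eq:loops}. It agrees with $u$ near the origin by uniqueness, and on their common domain by analytic continuation. Setting $X(y,\theta;\lambda)=u(y,0,\lambda)(\theta)$, we conclude that
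\[
 X(y,\theta+\beta;\lambda)=u(y,\beta,\lambda)(\theta)\qquad(|\beta|<r).
\]
For each fixed $\theta$ the right-hand side is analytic in $(y,\beta,\lambda)$, since evaluation at $\theta$ is a bounded linear map on $E$. So $X$ is jointly real analytic, and $X_\theta=u_\sigma|_{\sigma=0}$. It follows that $X$ solves \eqref{eq:evolution} and equals $X^0$ for $\lambda=0$.

\emph{Step 3: the pressure.} By \eqref{eq:evolution} and \eqref{eq:meaning}, the functions $J$, $W$ and $F_2$ are independent of $\theta$, and $J\ne0$. Identity \eqref{eq:closed} becomes $\partial_tF_1=\partial_sF_2$. Now $F_1$ is independent of $\theta$ at $t=0$ by \eqref{eq:constraint}, and hence for all $t$. So $F_1\,ds+F_2\,dt$ is a closed form on the disk $\|y\|<r$, analytic in $(y,\lambda)$. We let $p$ be its primitive vanishing at $y=0$.
\end{proof}

\section{The equilibria and their domains}\label{sec:construction}

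We now show that the core of the ribbon is a critical curve of the pressure, and cut out a solid torus around it.

\subsection{The magnetic axis}

\begin{prop}\label{prop:axis}
For all $|\lambda|<r$ we have $\nabla_yp(0;\lambda)=0$.
\end{prop}

\begin{proof}
All quantities are evaluated at $y=0$. By \eqref{eq:constraint}, $p_s=F_1=0$. Since also $J\neq0$, Lemma~\ref{lem:linear} applies to
\[
 P_1=\Sigma_s=\bigl(f'(\theta),\,f'(-\theta),\,-2\sin2\theta\bigr),\qquad
 P_2=\Sigma_\theta=\bigl(f'(\theta),\,-f'(-\theta),\,0\bigr).
\]
Let $S$ be the rotation $S(x_1,x_2,x_3)=(x_2,x_1,-x_3)$, and put $Y^*(\theta)=SY(-\theta)$ for $Y\in E$. Up to the substitution $\theta\mapsto-\theta$, this operation preserves determinants and reverses the sign of Wronskians. Moreover, $P_1^*=P_1$ and $P_2^*=-P_2$.

For $Y=X_t$, the functions $\det(P_1,P_2,Y)=J$ and $[P,Y]=(W,-F_2)$ are constant. Consequently
\[
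 \det(P_1,P_2,Y^*)=-J,\qquad [P,Y^*]=(-W,-F_2).
\]
Thus $\det(P_1,P_2,Y+Y^*)=0$ and $[P,Y+Y^*]=(0,-2F_2)$. Lemma~\ref{lem:linear}(ii) gives $p_t=F_2=0$.
\end{proof}

\subsection{Embedding and Morse chart}

Since $J\ne0$, the map $(y,\theta,\lambda)\mapsto(X,\lambda)$ is a local analytic diffeomorphism. It is injective on the compact circle $\{y=0,\ \lambda=0\}$, and therefore on a neighbourhood of that circle. After decreasing $r$, each $X(\,\cdot\,;\lambda)$ thus embeds $U\times\Sone$, where $U=\{\|y\|<r\}$, onto an open neighbourhood $V_\lambda$ of $\Gamma$ on which $R>0$. Lemma~\ref{lem:reduction} provides an analytic equilibrium $(B,p)$ on $V_\lambda$.

By Proposition~\ref{prop:axis} and Taylor's formula,
\[
 p(y;\lambda)=-y^{\mathsf T}A(y;\lambda)\,y,\qquad A(y;\lambda)=-\int_0^1(1-\mu)\,(D_y^2p)(\mu y;\lambda)\,d\mu .
\]
The symmetric matrix $A$ is analytic, and $A(0;0)=\operatorname{diag}(8,2)$ by \eqref{eq:p0}. Hence $\mathcal M(y;\lambda)=A^{1/2}y$ is analytic near the origin, and $p=-\|\mathcal M\|^2$. We decrease $r$ once more, so that $(y,\lambda)\mapsto(\mathcal M,\lambda)$ is an analytic diffeomorphism of $U\times(-r,r)$ onto a neighbourhood of the origin. Choose $\delta,\lambda_0\in(0,1)$ so small that this neighbourhood contains $\sqrt\delta\,\D\times[0,\lambda_0]$ and that
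\begin{equation}\label{eq:torus0}
 \{x\in\R^3:\ 2(R^2-1)^2+2Z^2\le\delta\}\subset V_0 .
\end{equation}
For $\varepsilon\in[0,1]$ and $\xi\in\D$, we set $\lambda=\lambda_0\varepsilon$ and
\[
 X_\D(\xi,\theta;\varepsilon)=X\bigl(\mathcal M^{-1}(\sqrt\delta\,\xi;\lambda),\theta;\lambda\bigr),\qquad
 \Omega_\varepsilon=X_\D(\D\times\Sone;\varepsilon)=\{x\in V_\lambda:\ p(x)\ge-\delta\}.
\]
The map $X_\D$ is jointly analytic on a neighbourhood of $\D\times\Sone\times[0,1]$ and is an embedding for each $\varepsilon$. So $\Omega_\varepsilon$ is a solid torus with analytic boundary, and
\begin{equation}\label{eq:normal}
 B\circ X_\D=\partial_\theta X_\D,\qquad p\circ X_\D=-\delta\|\xi\|^2,\qquad X_\D(\{0\}\times\Sone;\varepsilon)=\Gamma .
\end{equation}

\section{Properties of the equilibria}\label{sec:properties}

It remains to check the five parts of Theorem~\ref{thm:main} and to deduce Theorem~\ref{thm:family}.

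\subsection{Pressure surfaces and the axisymmetric endpoint}

By \eqref{eq:normal}, $B$ is a coordinate vector field of an embedding, so it has no zeros. It is tangent to the nested tori $\|\xi\|=\mathrm{const}>0$, which are the pressure levels other than $\Gamma$ and include the boundary. The differential of $-\delta\|\xi\|^2$ vanishes only at $\xi=0$. This proves parts~\ref{p1} and~\ref{p2}.

For $\varepsilon=0$ the equilibrium is \eqref{eq:solovev}, and $\Omega_0$ is the solid torus of revolution in \eqref{eq:torus0}. This proves part~\ref{p5}.

\subsection{Rotational transform}

The field lines are the closed curves $\theta\mapsto X_\D(\xi,\theta;\varepsilon)$. Each is homotopic to the axis within $\{R>0\}$, so $x_1+ix_2$ winds once along it. For fixed $\xi\ne0$ the curve avoids $\Gamma$ and depends continuously on $\varepsilon$, so the winding number of $(R-1)+iZ$ may be computed at $\varepsilon=0$. Multiplying the real part by $R+1>0$ does not change this number, and it therefore equals $2$ by \eqref{eq:zeta}. This proves part~\ref{p3}.

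\subsection{Asymmetry}

Let $\varepsilon>0$, and let $G$ and $\eta$ satisfy \eqref{eq:sym}. The right-hand side of \eqref{eq:vector} is even in $B$ and transforms as a vector under isometries. Hence $G$ preserves its zero set $\Gamma$, and so it fixes the origin and preserves the plane $Z=0$. It also preserves $\|B\|$. By \eqref{eq:core}, the maximum of $\|B\|$ on $\Gamma$ is attained only at $q=(1,1,0)/\sqrt2$, so $G(q)=q$. As $B(q)$ is a nonzero multiple of $(-1,1,0)$, there is a sign $\kappa=\pm1$ such that either
\[
 G(x)=(x_1,x_2,\kappa x_3),\quad\eta=1,\qquad\text{or}\qquad G(x)=(x_2,x_1,\kappa x_3),\quad\eta=-1 .
\]

Fix $s\in(0,1)$ so small that the integral curve $\gamma(\theta)=\Sigma(s,\theta;\lambda)$ of $B$ lies in $\Omega_\varepsilon$. By \eqref{eq:sym}, $\tilde\gamma(\theta)=G\gamma(\eta\theta)$ is also an integral curve. In both cases
\[
 \tilde\gamma(\theta)=\bigl(f(s+\theta),\ f(s-\theta),\ -\kappa\sin2s\,\sin(2\eta\theta+\lambda s)\bigr).
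\]
The horizontal components of $\gamma$ and $\tilde\gamma$ coincide. Their vertical components both have mean zero, and so agree at some $\theta$. Uniqueness of integral curves now gives $\tilde\gamma=\gamma$, that is,
\[
 \kappa\sin(2\eta\theta+\lambda s)=\sin(2\theta+\lambda s)\qquad\text{for all }\theta .
\]
Since $0<\lambda s<\pi/2$, the value $\theta=0$ gives $\kappa=1$, and the value $\theta=\pi/4$ then gives $\eta=1$. Thus $G=\mathrm{Id}$. This proves part~\ref{p4} and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Non-isolation}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
By \eqref{eq:normal}, the triple $(X_\D,B\circ X_\D,p\circ X_\D)$ is jointly analytic because $X_\D$ is. In particular, it depends continuously on $\varepsilon$ in the $C^\infty$ topology. By \eqref{eq:core},
\[
 \frac{\max_\Gamma\|B\|}{\min_\Gamma\|B\|}=\frac{1+\lambda_0\varepsilon}{1-\lambda_0\varepsilon},
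\]
which is strictly increasing in $\varepsilon$. This ratio is unaffected by Euclidean similarities, constant rescalings of the field, shifts of the pressure, changes of parametrisation, and passage to a smaller pressure torus. Every member of the family is therefore a limit of members that cannot be obtained from it by these operations.
\end{proof}

\end{document}
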